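# Quantum Capacity of the Erasure Channel with Classical Feedback: The High-Erasure Limit and Clifford Protocols

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper studies the quantum capacity $Q_B$ of the qubit erasure channel when the receiver may send unlimited classical messages to the transmitter. For erasure probability $p$, we prove that $Q_B\le(1-p)(2-p)/(2+p)$. This improves the upper bound of Leung, Lim and Shor for every $0<p<1$, and it settles the high-erasure limit: $Q_B/(1-p)\to1/3$. We also determine the capacity exactly, for every $p$, over protocols that use $o(n)$ non-Clifford gates in $n$ channel uses. It equals $\max\{(1-p)^2,(1-p)/(1+2p)\}$, and an exponential strong converse holds. For unrestricted protocols at a fixed $p$, the exact capacity remains open, within a factor of at most $6/5$.

## I. Introduction

The erasure channel is one of the few quantum channels whose main capacities are known in closed form. If each qubit is lost with probability $p$, the quantum capacity is $(1-2p)^+$ without assistance, and $1-p$ with free classical communication in both directions [1]. The capacity $Q_B$ with classical feedback alone [2] is not known. Feedback tells the transmitter which qubits were lost, but a lost qubit cannot be sent again. Feedback also yields $1-p$ entangled pairs per channel use, but teleportation then needs forward messages, which must cross the same channel.

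In this paper, we consider feedback of the most general kind. Between channel uses, the receiver may measure everything he holds and report the outcome. The best bounds we know of are those of Leung, Lim and Shor [3]:

$$L(p):=\max\left\{(1-p)^2,\ \frac{1-p}{1+2p}\right\}\ \le\ Q_B(p)\ \le\ \frac{1-p}{1+p}. \tag{1}$$

These bounds show that $Q_B$ is below the two-way capacity. They do not determine its leading order as $p\to1$, where they give $(1-p)/3$ and $(1-p)/2$. Recent work on this channel, such as [4], [5], refines the finite-blocklength behavior of capacities that are already known.

We improve the upper bound in (1) for all $p$ and show that $1/3$ is the correct constant. We then show that the lower bound in (1) is the exact capacity unless a linear number of non-Clifford gates is used.

The method comes from the converse of Zhu and Guo for layered erasure interference channels [6]. They introduce a virtual observation, align the erasure states, and telescope a difference of entropies. Each term is then an unknown entropy multiplied by erasure probabilities, and a ratio of these probabilities is the weight that cancels the unknowns. Their expansion conditions on future outputs. With feedback, we telescope in causal order instead.

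One of the three quantities we track is the conditional mutual information that underlies squashed entanglement [7]. Following such a quantity through an adaptive protocol, with a split environment, is due to Takeoka, Guha and Wilde [8]; see also [9], [10]. The new step is to let the same part of the environment serve both as the conditioning system and as side information for a virtual receiver.

## II. Model, Notation, and Main Results

Fix $0<p<1$ and let $\bar p=1-p$. In each use, the channel delivers its input qubit to Bob with probability $\bar p$. Otherwise the qubit goes to the environment and Bob sees an erasure flag. Erasures are independent across uses and of the input.

In an $(n,k)$ *protocol*, Alice starts with $k$ qubits that are maximally entangled with a reference $R$, on which nobody acts. She shares no entanglement with Bob. Before each of the $n$ channel uses, Bob applies an arbitrary instrument and sends its outcome to Alice. Alice then applies an arbitrary operation, depending on all messages so far, to produce the input qubit $X$. At the end, Bob decodes $k$ qubits $\hat B$. All systems are finite-dimensional.

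The *fidelity* $f$ is the overlap of the state of $R\hat B$ with the maximally entangled state $\Phi$. The capacity $Q_B(p)$ is the supremum of the rates $k/n$ attainable with $n\to\infty$ and $f\to1$.

We let both parties keep whatever they would have discarded. Alice's operations are then isometries, and Bob's instruments have one Kraus operator per outcome. The *transcript* $T$ consists of the erasure flags and Bob's messages so far. Let $A$ and $B$ be the current systems of Alice and Bob, and let $E$ be the erased qubits. Given $T$, the state of $RABE$ is pure.

Entropies $H$ and mutual informations $I$ are von Neumann quantities in bits. We use strong subadditivity and data processing freely. For a pure state of $WXYZ$, complementary systems have equal entropy, so

$$I(X;Y|W)=I(X;Y|Z). \tag{2}$$

*Theorem 1:* For every $0<p<1$,

$$L(p)\le Q_B(p)\le\frac{(1-p)(2-p)}{2+p}. \tag{3}$$

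In particular, $\lim_{p\to1}Q_B(p)/(1-p)=1/3$.

The lower bound is that of [3]. The upper bound and the limit are new.

For the second result, we write protocols as finite circuits on qubits. Each step is chosen as an arbitrary function of the transcript and is one of the following:

- A party adds a qubit in state $|0\rangle$, or applies a Clifford gate to its own qubits.
- A party applies a non-Clifford unitary to one of its qubits.
- Bob measures a qubit in the computational basis and announces the outcome.
- Alice sends a qubit through the channel, and the flag joins the transcript.

The final decoder is arbitrary. These gates are universal, so every protocol has this form. Let $m$ be the largest number of non-Clifford gates along any transcript. A protocol with $m=0$ is a *Clifford protocol*. This class includes private Pauli measurements whose parities control Pauli corrections, since these can be implemented coherently with Clifford gates.

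*Theorem 2:* Let $0<\delta\le1$. Every $(n,k)$ protocol with $k\ge n(L(p)+\delta)$ satisfies

$$f\le 2\cdot4^m\,e^{-\delta^2n/18}. \tag{4}$$

Every rate below $L(p)$ is attained by Clifford protocols. Hence the capacity over protocols with $m=o(n)$ is exactly $L(p)$.

Theorem 1 is proved in Section III. Section IV sharpens the same argument to prove Theorem 2.

## III. Arbitrary Protocols

### A. Proof of Achievability

We recall the schemes of [3], in a form that shows they are Clifford protocols. An *ebit* is an EPR pair shared by Alice and Bob. Sending halves of fresh pairs produces one ebit per $1/\bar p$ uses on average.

A *cobit* is the map $|x\rangle_A\mapsto|x\rangle_A|x\rangle_B$ for a bit $x$. Two cobits transmit one qubit with a net gain of one ebit [11]. To see this, run teleportation, but leave the two outcome bits unmeasured and send them as cobits. Bob applies his correction coherently. One ebit is consumed, and the two copies of the outcome form two new ebits.

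The first scheme sends both cobits together. Controlled on her two bits $x$, Alice applies the Pauli operator $\sigma_x$ to her half of an ebit and sends that half. She repeats with fresh ebits until one arrives. Bob obtains $|x\rangle$ by Bell decoding. For each failed attempt, he uses $x$ to undo $\sigma_x$ from his own half, which returns that pair to a fixed state. Per message qubit, this takes on average $u=1/\bar p$ uses and a net $v=1/\bar p-1$ ebits.

The second scheme, used for $p\ge1/2$, sends the cobits separately. Given an ebit $2^{-1/2}\sum_z|z\rangle|z\rangle$, Alice sends copies of $|x\oplus z\rangle$ until one arrives, and Bob adds $z$. If the first copy arrives, the ebit is intact. Otherwise, both parties add $x$ to their halves of the ebit. These halves and the lost copies then form the state $2^{-1/2}\sum_y|y\cdots y\rangle$, which does not depend on $x$. Per message qubit, $u=2/\bar p$ and $v=2p-1$.

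In either scheme, first build a stock of $\lceil k(v+\epsilon)\rceil$ ebits, and then send the $k$ qubits in turn. Their costs are i.i.d. with finite variance. By Kolmogorov's inequality, with probability tending to one the stock suffices and the number of uses is at most $k(u+(v+\epsilon)/\bar p+\epsilon)$. In that event the transmission is exact; otherwise the protocol aborts. The resulting rates $(u+v/\bar p)^{-1}$ are $\bar p^2$ and $\bar p/(1+2p)$, respectively.

### B. Proof of Converse

For each channel use, toss a fair coin that the protocol does not see. If the qubit is erased, the coin assigns it to a system $F$ or to a system $G$, so that $E=FG$. The virtual receiver $BF$ sees an erasure channel with erasure probability $p/2$, whose erasures are a subset of Bob's.

In this subsection, $T$ also contains the coins. All entropies are conditioned on $T$, which we omit from the notation. Flipping every coin leaves the protocol unchanged and exchanges $F$ with $G$. Therefore every entropy is invariant under this exchange.

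At each stage of the protocol, define

$$V=-H(R|B)-\lambda H(R|BF)+\tfrac12 I(A;BR|F),\qquad \lambda=\frac{p/2}{1-p/2}. \tag{5}$$

Initially $B$ and $F$ are trivial and $I(A;R)=2k$, so $V=-\lambda k$.

At the end, the quantum Fano inequality gives $H(R\hat B)\le1+2k(1-f)$. Here the state of $R\hat B$ is averaged over $T$, so $H(R)=k$. The Araki–Lieb inequality gives $H(\hat B)\ge k-H(R\hat B)$. Hence

$$H(R|\hat B)\le-k+\eta,\qquad \eta=2+4k(1-f).$$

By data processing, both conditional entropies in (5) are at most $H(R|\hat B)$. The last term of (5) is nonnegative. Thus

$$V_{\rm final}-V_{\rm initial}\ge(1+2\lambda)k-(1+\lambda)\eta. \tag{6}$$

We now expand the left side of (6) as a sum over the steps of the protocol.

An isometry of Alice does not change $V$. Suppose Bob maps $B$ to $B'$ and a message $M$, which joins the transcript. By data processing, neither $H(R|B)$ nor $H(R|BF)$ decreases. Moreover,

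$$I(A;BR|F)\ge I(A;B'MR|F)\ge I(A;B'R|FM).$$

So feedback never increases $V$. For a channel use, we need the following lemma, which plays the role of Lemma 1 in [6].

*Lemma 1:* Let $A=A'X$, where $X$ is the next input. The changes caused by sending $X$ are

$$\begin{aligned}
\Delta H(R|B)&=-\bar p\,I(X;R|B),\\
\Delta H(R|BF)&=-(1-p/2)\,I(X;R|BF),\\
\tfrac12\Delta I(A;BR|F)&=\bar p\,H(X|BRF)-(p/2)\,I(X;BR|F),
\end{aligned}$$

where the right sides are evaluated before the channel use.

*Proof:* The qubit $X$ joins $B$, $F$ or $G$ with probabilities $\bar p$, $p/2$ and $p/2$, independently of the state and of $T$. This gives the first two identities.

By purity, $H(AF)=H(BRG)$ and $H(ABRF)=H(G)$. Hence

$$I(A;BR|F)=H(BR|F)+H(BR|G). \tag{7}$$

If $X$ joins $B$, the right side changes by $H(X|BRF)+H(X|BRG)$. If $X$ joins $F$, it changes by $-I(X;BR|F)$. If $X$ joins $G$, it changes by $-I(X;BR|G)$. Averaging and using the symmetry between $F$ and $G$ gives the third identity. ∎

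The weight in (5) satisfies $\lambda(1-p/2)=p/2$. By Lemma 1,

$$\begin{aligned}
\Delta V&=\bar p\,\big[H(X|B)-H(X|BR)+H(X|BRF)\big]+\frac p2\big[I(X;R|BF)-I(X;BR|F)\big]\\
&=\bar p\,H(X|B)-\bar p\,I(X;F|BR)-\frac p2\,I(X;B|F)\\
&\le\bar p.
\end{aligned}\tag{8}$$

The cancellation has a simple meaning. With probability $1-p/2$, the virtual receiver gains $I(X;R|BF)$. With probability $p/2$, the last term of (5) loses at least as much. The weight $\lambda$ balances the two.

Summing (8) over the $n$ uses and comparing with (6) yields

$$(1+2\lambda)k\le\bar pn+(1+\lambda)\big(2+4k(1-f)\big).$$

Now let $n\to\infty$ and $f\to1$. Since $1+2\lambda=(2+p)/(2-p)$, we obtain (3). After division by $1-p$, both bounds in (3) tend to $1/3$ as $p\to1$. This completes the proof of Theorem 1.

## IV. Protocols with Few Non-Clifford Gates

### A. Converse

The random split of Section III ignores what the lost qubits contain. In a Clifford protocol, the virtual receiver can instead be given exactly the bits that the environment has in common with Alice. This allows a larger weight. Throughout this section,

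$$\lambda=\min\left\{p,\ \frac{p}{2\bar p}\right\},\qquad\text{so that}\qquad L(p)=\frac{\bar p}{1+2\lambda}. \tag{9}$$

*1) Tripartite Stabilizer States:* We use the normal form of Bravyi, Fattal and Gottesman.

*Lemma 2 ([12]):* Local Clifford unitaries bring every pure stabilizer state of three parties to a tensor product of single-qubit states, EPR pairs shared by two parties, and GHZ states shared by all three.

Let $g$ denote the number of GHZ states in this form.

*Lemma 3:* Let $\psi$ be a pure stabilizer state of $Y_1Y_2Y_3$ with $g=0$.

(a) For every qubit $X$ of $Y_1$, we have $I(X;Y_2)\le I(X;Y_2|Y_3)$.

(b) Obtain $\psi'$ either by moving a qubit from $Y_1$ to $Y_3$, or by measuring a Pauli operator on $Y_1$ and conditioning on the outcome. Then

$$g(\psi')\le I(Y_1;Y_2)_\psi-I(Y_1;Y_2)_{\psi'}.$$

*Proof:* (a) Apply the local unitaries of Lemma 2 to $Y_2$ and $Y_3$. Remove their unentangled qubits and the EPR pairs between them, which changes neither side of the inequality. The remaining systems $Y_2$ and $Y_3$ are in a product state. Hence $I(X;Y_2|Y_3)=I(XY_3;Y_2)\ge I(X;Y_2)$.

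(b) Ignore phases, and regard Pauli operators as binary vectors with the commutation form. Let $N$ be the space of Pauli operators $b$ on $Y_2$ such that $a\otimes b\otimes\mathbb 1$ is in the stabilizer for some $a$ on $Y_1$. Let $N_0\subseteq N$ consist of those for which one can take $a=\mathbb 1$. The normal form shows that, for any pure stabilizer state,

$$I(Y_1;Y_2)=\dim N-\dim N_0,\qquad \dim(N\cap N^\perp)=\dim N_0+g. \tag{10}$$

Use primes for the spaces of $\psi'$. We claim that $N'\subseteq N$ and $N_0'\supseteq N_0$. This is immediate when a qubit is moved. When $P$ is measured, the new stabilizer is generated by $P$ and the old elements that commute with $P$. The claim follows because $P$ acts only on $Y_1$.

Let $d=\dim N-\dim N'$ and $r=\dim N_0'-\dim N_0$, both nonnegative. The space $N'\cap N'^\perp$ lies in $N\cap N'^\perp$, which contains $N\cap N^\perp$ with codimension at most $d$. By (10) and $g(\psi)=0$, we get $g(\psi')\le d-r$. Also by (10), the mutual information falls by $d+r$. ∎

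*2) Clifford Protocols:* Let $m=0$. Given a transcript $t$, the state of $RABE$ is a pure stabilizer state. Write $H_t$ and $I_t$ for its entropies.

Introduce an observer who acts only on $E$. After each channel use and each announcement, he brings the state to normal form with respect to the three parties $A$, $BR$ and $E$. He then measures his qubit of each GHZ state in the computational basis. We call this a *clean-up*. Given $t$ and his outcomes, the *virtual state* is a pure stabilizer state with $g=0$.

The outcomes of Pauli measurements affect only the signs in a stabilizer group. We may therefore choose the observer's measurements as functions of $t$. The entropies of the virtual state then depend only on $t$, and we denote them by $\tilde H_t$ and $\tilde I_t$.

The protocol never acts on $E$, so the observer changes neither the law of the transcript nor the state of $RAB$ given $t$. That state is a mixture of the virtual ones. By concavity of conditional entropy,

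$$\tilde H_t(Y|Z)\le H_t(Y|Z)\quad\text{for disjoint } Y,Z\subseteq RAB. \tag{11}$$

In place of (5), define for each transcript

$$V_t=-H_t(R|B)-\lambda\tilde H_t(R|B)+\tfrac12\tilde I_t(A;BR). \tag{12}$$

Initially $g=0$ and $V_t=-\lambda k$. Local Clifford gates and new qubits change neither $g$ nor $V_t$. We drop the subscript $t$ while examining the other steps.

Consider a clean-up that removes $g$ GHZ states. It lowers $\tilde I(A;BR)$ by $g$. It reveals $g$ classical bits, so it lowers $\tilde H(R|B)$ by at most $g$. Its contribution to $\Delta V$ is therefore at most

$$(\lambda-\tfrac12)\,g. \tag{13}$$

Next consider an announcement. By data processing, neither conditional entropy in (12) decreases on average. All possible outcomes give the same entropies, so this holds for each outcome. Suppose the announcement creates $g$ GHZ states. By Lemma 3(b) with $(Y_1,Y_2)=(BR,A)$, the quantity $\tilde I(A;BR)$ falls by at least $g$. Including the clean-up, $\Delta V\le(\lambda-1)g\le0$.

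*Lemma 4:* Let $A=A'X$, where $X$ is the next input, and let $w=\tilde I(X;BR|E)\in[0,2]$. Including the clean-up, the change in $V$ is at most

$$D=\begin{cases}1+\lambda w,&\text{if $X$ is received},\\[2pt]-\lambda w\,\bar p/p,&\text{if $X$ is erased}.\end{cases} \tag{14}$$

*Proof:* Suppose first that $X$ is received, and let $s=\tilde I(X;E|BR)$. By (11), the first term of (12) increases by

$$H(X|B)-H(X|BR)\le1-\tilde H(X|BR).$$

By Lemma 3(a), the second term increases by

$$\lambda\tilde I(X;R|B)\le\lambda\tilde I(X;BR)\le\lambda w.$$

Purity gives $\tilde I(A;BR)=\tilde H(BR)+\tilde H(BR|E)$. So the third term increases by

$$\tfrac12\big[\tilde H(X|BR)+\tilde H(X|BRE)\big]=\tilde H(X|BR)-s/2.$$

By Lemma 3(b) with $(Y_1,Y_2)=(A,E)$, and by (2), the number of GHZ states created is $g\le\tilde I(X;E|A')=s$. Adding (13),

$$\Delta V\le1+\lambda w-s/2+(\lambda-\tfrac12)g\le1+\lambda w+(\lambda-1)g\le1+\lambda w.$$

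Now suppose that $X$ is erased. Before the clean-up, the first two terms of (12) are unchanged. By (2), $\tilde I(A;BR)$ falls by $\tilde I(X;BR|A')=w$. Lemma 3(b) with $(Y_1,Y_2)=(A,BR)$ gives $0\le g\le w$. Hence

$$\Delta V\le-w/2+(\lambda-\tfrac12)g\le-w\min\{\tfrac12,\,1-\lambda\}.$$

Since $\lambda\le p$, the minimum is at least $\min\{1/2,\bar p\}$. By (9), this equals $\lambda\bar p/p$. ∎

Let $D_i$ be the value of (14) at the $i$-th use. Given the past, $D_i$ has mean $\bar p$, whatever the value of $w$. Its two possible values differ by $1+\lambda w/p\le3$. The Azuma–Hoeffding inequality gives

$$\mathsf P\Big(\sum_{i=1}^nD_i>\bar pn+\frac{\delta n}{2}\Big)\le e^{-\delta^2n/18}. \tag{15}$$

For a complete transcript, (11), (12) and telescoping give

$$-(1+\lambda)H_t(R|B)\le V_t\le-\lambda k+\sum_{i=1}^nD_i. \tag{16}$$

It remains to relate $H_t(R|B)$ to the fidelity $f_t$ given $t$. The marginals $\rho_{RB}$ and $\rho_B$ of a stabilizer state are normalized projectors. The support of $\rho_{RB}$ lies in that of $\mathbb 1_R\otimes\rho_B$, so

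$$\rho_{RB}\le2^{-H_t(R|B)}\,\mathbb 1_R\otimes\rho_B.$$

Apply any decoder and take the overlap with $\Phi$. This gives $f_t\le2^{-k-H_t(R|B)}$. By (16),

$$\log_2f_t\le\frac{\sum_iD_i-(1+2\lambda)k}{1+\lambda}.$$

By hypothesis and (9), $(1+2\lambda)k\ge\bar pn+\delta n$. Outside the event in (15), we therefore have $f_t\le2^{-\delta n/4}$. As $\delta\le1$,

$$f\le e^{-\delta^2n/18}+2^{-\delta n/4}\le2e^{-\delta^2n/18}. \tag{17}$$

*3) Non-Clifford Gates:* We expand each such gate into Clifford terms, as is standard in classical simulation [13]. A single-qubit unitary can be written as $\sum_Pc_PP$, summed over the four Pauli operators, with $\sum_P|c_P|^2=1$.

For a string $\pi$ of $m$ Pauli operators, define a Clifford protocol by replacing the $j$-th non-Clifford gate along every transcript with $\pi_j$. Keep all other steps and the decoder. Let $|\psi_t\rangle$ and $|\psi_{t,\pi}\rangle$ be the unnormalized final vectors of the original and modified protocols for transcript $t$. Their squared norms are the respective probabilities of $t$. By linearity,

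$$|\psi_t\rangle=\sum_\pi c_{t,\pi}|\psi_{t,\pi}\rangle,\qquad\sum_\pi|c_{t,\pi}|^2=1.$$

If $t$ meets fewer than $m$ such gates, we set $c_{t,\pi}=0$ unless the unused entries of $\pi$ are identities.

The fidelity is $f=\sum_t\langle\psi_t|\Omega_t|\psi_t\rangle$, where $\Omega_t\ge0$ is the image of $\Phi$ under the adjoint of the decoder. By the Cauchy–Schwarz inequality,

$$f\le\sum_\pi\sum_t\langle\psi_{t,\pi}|\Omega_t|\psi_{t,\pi}\rangle.$$

Each of the $4^m$ inner sums is the fidelity of an $(n,k)$ Clifford protocol, and so obeys (17). This proves (4).

### B. Achievability

The schemes of Section III-A use only Bell-basis rotations, controlled Pauli gates and the erasure flags. They have $m=0$ and attain every rate below $L(p)$. This completes the proof of Theorem 2.

### C. Examples

The table compares the bounds at several erasure probabilities.

| $p$ | $L(p)$, exact for $m=o(n)$ | Upper bound (3) | Upper bound of [3] |
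|---|---|---|---|
| 0.10 | 0.8100 | 0.8143 | 0.8182 |
| 0.25 | 0.5625 | 0.5833 | 0.6000 |
| 0.50 | 0.2500 | 0.3000 | 0.3333 |
| 0.75 | 0.1000 | 0.1136 | 0.1429 |
| 0.90 | 0.0357 | 0.0379 | 0.0526 |

*1) The Case of Frequent Erasures:* For $p\ge1/2$, the ratio of the two bounds in (3) is

$$1+\frac{2p(1-p)}{2+p}\le\frac65.$$

In particular, $Q_B=\bar p/3+O(\bar p^2)$. Ordinary teleportation spends one received qubit on an ebit and two on classical bits, which gives rate $\bar p/3$. It is therefore asymptotically optimal among all protocols as $p\to1$.

*2) The Case of Rare Erasures:* For $p\le1/2$, the ratio is $(2-p)/(2-p-p^2)\le6/5$. The difference between the bounds is $\bar pp^2/(2+p)$, compared with $\bar pp^2/(1+p)$ in (1).

*3) The Cost of Exceeding $L(p)$:* By (4), a protocol of rate $L(p)+\delta$ with $0<\delta\le1$ and $f\ge1/2$ needs at least $\delta^2n/25-1$ non-Clifford gates. This holds regardless of the amount of feedback and the complexity of the final decoder.

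## V. Conclusion

We have determined the high-erasure limit of the feedback-assisted quantum capacity of the erasure channel, and its exact value at every $p$ for protocols with a sublinear number of non-Clifford gates. Both converses telescope a weighted sum of entropies that involves a virtual receiver aligned with the actual one.

We have not determined $Q_B(p)$ at a fixed $p$ for unrestricted protocols. The clean-up in Section IV relies on the normal form of stabilizer states, and we know of no substitute for general states. Whether a linear number of non-Clifford gates can raise the rate above $L(p)$ remains open. By Theorem 1, any such gain is at most 20 percent.

## References

[1] C. H. Bennett, D. P. DiVincenzo, and J. A. Smolin, "Capacities of quantum erasure channels," *Phys. Rev. Lett.*, vol. 78, p. 3217, 1997.

[2] C. H. Bennett, I. Devetak, P. W. Shor, and J. A. Smolin, "Inequalities and separations among assisted capacities of quantum channels," *Phys. Rev. Lett.*, vol. 96, 150502, 2006.

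[3] D. Leung, J. Lim, and P. Shor, "Capacity of quantum erasure channel assisted by backwards classical communication," *Phys. Rev. Lett.*, vol. 103, 240505, 2009.

[4] M. M. Wilde, "Finite-blocklength classical communication over the quantum erasure channel with and without classical feedback," arXiv:2610.00440, 2026.

[5] M. M. Wilde, "Second-order asymptotics for the quantum and private capacities of the erasure channel," arXiv:2611.32395, 2026.

[6] Y. Zhu and D. Guo, "Capacity region of layered erasure one-sided interference channels without CSIT," arXiv:0909.1115, 2009.

[7] M. Christandl and A. Winter, "'Squashed entanglement': An additive entanglement measure," *J. Math. Phys.*, vol. 45, p. 829, 2004.

[8] M. Takeoka, S. Guha, and M. M. Wilde, "The squashed entanglement of a quantum channel," *IEEE Trans. Inf. Theory*, vol. 60, no. 8, 2014.

[9] K. Goodenough, D. Elkouss, and S. Wehner, "Assessing the performance of quantum repeaters for all phase-insensitive Gaussian bosonic channels," *New J. Phys.*, vol. 18, 063005, 2016.

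[10] D. Ding, Y. Quek, P. W. Shor, and M. M. Wilde, "Entropy bound for the classical capacity of a quantum channel assisted by classical feedback," in *Proc. IEEE Int. Symp. Inf. Theory*, 2019.

[11] A. W. Harrow, "Coherent communication of classical messages," *Phys. Rev. Lett.*, vol. 92, 097902, 2004.

[12] S. Bravyi, D. Fattal, and D. Gottesman, "GHZ extraction yield for multipartite stabilizer states," *J. Math. Phys.*, vol. 47, 062106, 2006.

[13] S. Bravyi and D. Gosset, "Improved classical simulation of quantum circuits dominated by Clifford gates," *Phys. Rev. Lett.*, vol. 116, 250501, 2016.
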